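\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\endproof{\hfill$\Box$\medskip}
\def\bel{\begin{equation}\label}
\def\eeq{\end{equation}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\L{{\bf L}}
\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\F{{\mathcal F}}
\def\K{{\mathcal K}}
\def\O{{\mathcal O}}
\def\Q{{\mathcal Q}}
\def\U{{\mathcal U}}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\def\Z{{\mathcal Z}}
\def\vp{\varphi}
\def\ve{\varepsilon}
\def\dist{\operatorname{dist}}
\def\osc{\operatorname{osc}}
\def\st#1{\medskip\noindent{\bf #1.}}

\begin{document}
\title{\bf On Chaotic Attractors for a Model of Traffic Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
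We study the integro-differential equation of Bressan, Liu, Shen and Yu, which describes how commuters on a single highway revise their departure times from day to day. Traffic on the highway obeys a scalar conservation law. Numerical experiments have suggested that this equation may possess a chaotic attractor.

We prove that such attractors exist. For every strictly convex flux, every length of the road and every sufficiently large number of drivers, there is an open set of monotone departure and arrival costs for which the equation has a compact attractor with positive topological entropy. It does not contain the Nash equilibrium, and a return map on it factors onto the doubling map of the circle.

This follows from a universality theorem: by the choice of the two costs alone, any dissipative flow in finite dimension can be reproduced near an attractor, with any prescribed accuracy. The costs that we construct are not convex.
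\end{abstract}

\section{Introduction}
In the model of Bressan and Han \cite{BH1}, a population of $\kappa$ drivers uses the same highway every morning. The density of cars obeys the Lighthill--Whitham--Richards equation \cite{LW,R}
\bel{lwr}\rho_\tau+\bigl(\rho\,v(\rho)\bigr)_\xi~=~0.\eeq
A driver who leaves at time $x$ and arrives at time $y$ pays $\vp(x)+\psi(y)$, where $\vp$ is decreasing and $\psi$ is increasing. By \cite{BH1}, exactly one departure pattern is a Nash equilibrium.

Will the drivers ever find this equilibrium? To study the question, Bressan, Liu, Shen and Yu \cite{BLSY} let drivers jump to cheaper departure times, at a rate proportional to the saving. Their computed solutions did not settle down. Recently Bressan, Harmon and Marconi \cite{BHM} proved that this evolution is well posed for convex costs. They presented this as a first step toward deciding whether the departure rate can oscillate chaotically.

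Here we show that it can. More is true: in the class of monotone costs, every kind of robust finite dimensional behavior occurs. Theorem~\ref{t:univ} takes an arbitrary vector field pointing inward on the boundary of a ball. It produces costs $\vp,\psi$ for which finitely many observables of the departure rate follow that vector field for all time, up to a small error per unit time. Theorem~\ref{t:chaos} deduces the existence of an attractor with positive topological entropy. Both conclusions hold for an open set of initial data and survive all uniformly small perturbations of the costs.

The scope of these results should be made clear. We need the ratio between $\kappa$ and the length of the road to be large, and the oscillations we construct have small amplitude. The chaos is topological: nothing is claimed about Lyapunov exponents of typical orbits. Finally, our costs are monotone as in \cite{BH1}, but they do not satisfy the additional convexity assumptions of \cite{BHM}. For convex costs the existence of chaos remains open.

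Section~\ref{s:2} describes the model and states the two theorems. Section~\ref{s:3} establishes well posedness in $\L^\infty$, without convexity, and a compactness property of solutions that stay away from equilibrium.

Sections~\ref{s:4} and \ref{s:5} deal with auxiliary systems. We first encode the given vector field in a convolution equation on the circle. We then obtain this equation as a singular limit of an ODE that describes three separate rush hours. The first acts as a linear filter, the second as a rectifier, and the third as a reservoir of drivers.

The costs are constructed in Section~\ref{s:6}. In Section~\ref{s:7} a relative entropy estimate shows that the ODE describes the true evolution uniformly in time, which proves Theorem~\ref{t:univ}. The chaotic attractor is obtained in Section~\ref{s:8}.

The revision rule goes back to Smith \cite{Sm}. For Vickrey's point queue \cite{V}, instability of the equilibrium under various revision rules is studied in \cite{BBR,GYH,I}, and monotonicity of the cost map in \cite{LG}. We are not aware of an earlier proof of chaos for the equation of \cite{BLSY}. The strategy of realizing arbitrary vector fields inside an evolution equation is due to Pol\'a\v cik \cite{P}. The closest result in game theory is the universality of the replicator equation \cite{AFP}. There the whole payoff matrix can be chosen freely. Here the interaction among drivers is dictated by (\ref{lwr}), and only two monotone functions of one variable are free.

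\section{The basic model}\label{s:2}
Let $L$ be the length of the road and $M$ the maximum flux. Write the density as a function $\rho=f(u)$ of the flux $u\in[0,M]$. The travel time on an empty road is $\ell_0\doteq Lf'(0)$. We assume
\begin{itemize}
\item[{\bf (A1)}] {\it The function $f:[0,M]\mapsto\R$ is continuous, strictly convex, and $\C^2$ on $[0,M[\,$, with $f(0)=0$ and $f'(0)>0$.}
\item[{\bf (A2)}] {\it The costs $\vp,\psi$ are $\C^1$ with bounded derivatives, and $\vp'<0$, $\psi>0$, $\psi'>0$. The function $\Phi^0(x)\doteq\vp(x)+\psi(x+\ell_0)$ satisfies $\liminf_{|x|\to\infty}\operatorname{sign}(x)\,\Phi^0_x(x)>0$.}
\end{itemize}
Call $\X$ the set of all departure rates $u\in\L^\infty(\R)$ with $u\ge0$, bounded support and $\int u\,dx=\kappa$. Call $\X_J$ the subset of those supported in an interval $J$. These sets always carry the $\L^\infty$ distance.

Let $U(x)\doteq\int_{-\infty}^xu$. The Lax formula (see \cite[Section 2]{BHM}) gives the arrival time of a driver leaving at time $x$, including any wait at the entrance:
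\bel{lax}y^u(x)=\ell_0+\max_{z\le x}\Big\{z+h\bigl(U(x)-U(z)\bigr)\Big\},\qquad
h(m)\doteq\inf_{0<s\le M}\frac{m+Lf(s)}{s}-\ell_0 .\eeq
The function $h$ is concave, with $h(0)=0$ and $h'\ge1/M$. Taking $s=M$ and $s=M\sqrt{m/\kappa}$ we find
\bel{hb}h(m)\le \frac mM+C_fL,\qquad h(m)\le C_h\sqrt m\qquad(0\le m\le\kappa),\eeq
where $C_f$ depends only on $f$. A maximizer $z$ in (\ref{lax}) does at least as well as $z=x$, so
\bel{xz}x-z~\le~h\bigl(U(x)-U(z)\bigr).\eeq
The waiting time at the entrance is $q^u(x)\doteq\max_{z\le x}\int_z^x(u/M-1)$.

\begin{lemma}\label{l:y}
For $u,\tilde u\in\X$ and $x'<x$ one has
\begin{gather}
0~\le~y^u(x)-\bigl(x+\ell_0+q^u(x)\bigr)~\le~C_fL,\label{y1}\\
\frac{U(x)-U(x')}{M}~\le~y^u(x)-y^u(x')~\le~x-x'+C_h\sqrt{U(x)-U(x')},\label{y2}\\
\|y^u-y^{\tilde u}\|_{\L^\infty}~\le~C_h^2\,\|u-\tilde u\|_{\L^\infty}.\label{y3}
\end{gather}
\end{lemma}
{\bf Proof.} The first two estimates follow from (\ref{lax}), (\ref{hb}) and the inequalities $m'/M\le h(m+m')-h(m)\le h(m')$. For the third, let $z$ be a maximizer for $y^u(x)$, and set $m=\int_z^xu$, $\tilde m=\int_z^x\tilde u$. If $m\le\tilde m$, then $y^u(x)\le y^{\tilde u}(x)$. Otherwise, by concavity and (\ref{xz}),
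\[y^u(x)-y^{\tilde u}(x)~\le~h(m)-h(\tilde m)~\le~(m-\tilde m)\frac{h(m)}m~\le~\frac{h(m)^2}{m}\,\|u-\tilde u\|_{\L^\infty}.\]
Now use (\ref{hb}) and exchange the roles of $u,\tilde u$.\endproof

The cost of leaving at time $x$ is $\Phi^u(x)\doteq\vp(x)+\psi(y^u(x))$. For a cost level $\lambda\in\R$, define
\bel{GH}G^u(\lambda)\doteq\int u(\xi)\bigl[\Phi^u(\xi)-\lambda\bigr]_+d\xi,\qquad
H^u(\lambda)\doteq\int\bigl[\lambda-\Phi^u(\xi)\bigr]_+d\xi,\qquad\Gamma^u\doteq G^u+H^u.\eeq
We often drop the superscript $u$. With $\theta$ counting the days, the equation of \cite{BLSY,BHM} reads
\bel{ev}\frac{\partial}{\partial\theta}u(\theta,x)~=~G\bigl(\Phi(x)\bigr)-u(\theta,x)\,H\bigl(\Phi(x)\bigr).\eeq
A solution is a $\C^1$ curve $\theta\mapsto u(\theta)\in\X$ whose supports are locally uniformly bounded. We write $u(\theta)=S_\theta\bar u$, where $\bar u=u(0)$. It will be useful to rewrite (\ref{ev}) as
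\bel{log}\frac{\partial}{\partial\theta}\ln(1+u)=\Lambda(\Phi,u),\qquad
\Lambda(\lambda,u)\doteq\frac{G(\lambda)-uH(\lambda)}{1+u}=\frac{\Gamma(\lambda)}{1+u}-H(\lambda).\eeq
The map $\lambda\mapsto\Lambda(\lambda,u)$ is nonincreasing and locally Lipschitz, uniformly in the value $u\ge0$. Notice that a Nash equilibrium in which every driver pays $\lambda$ satisfies $\Gamma(\lambda)=0$.

\subsection{Statement of the main results.}
By a {\bf domain} we mean a closed, positively invariant set $\K\subset\X$ whose elements have uniformly bounded supports. By Proposition~\ref{p:wp}, every $\X_J$ lies in a domain. An {\bf attractor} is a nonempty compact set $\A\subset\K$, with $S_\theta\A=\A$ for all $\theta\ge0$, which uniformly attracts one of its neighborhoods in $\K$. Below, $B$ is the closed unit ball of $\R^d$ and $e^{\tau F}$ is the flow of a vector field $F$.

\begin{theorem}\label{t:univ}
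Let $f$ satisfy {\bf (A1)}. Let $F:\R^d\mapsto\R^d$ be Lipschitz continuous, with $F(X)\cdot X<0$ for $|X|=1$, and let $\eta>0$. If $\kappa/L$ is large enough, there exist a compact interval $J$ and a nonempty set of costs $(\vp,\psi)$, open in the class {\bf (A2)} for the uniform distance, with the following property.

Every domain $\K\supseteq\X_J$ contains an attractor $\A$ and a relatively open set $\U\supset\A$ uniformly attracted by $\A$. The set $\A$ contains no Nash equilibrium. There are $T>0$ and continuous maps $\Pi:\X\mapsto B$ and $\Sigma:B\mapsto\U$ such that
\begin{align}
\bigl|\Pi(\Sigma(X))-X\bigr|&\le\eta&&\hbox{for all }X\in B,\label{u1}\\
\bigl|\Pi(S_{\theta+\tau T}\bar u)-e^{\tau F}\bigl(\Pi(S_\theta\bar u)\bigr)\bigr|&\le\eta&&\hbox{for all }\bar u\in\U,~\theta\ge0,~\tau\in[0,1].\label{u2}
\end{align}
\end{theorem}

\begin{theorem}\label{t:chaos}
Let $f$ satisfy {\bf (A1)}. If $\kappa/L$ is large enough, there exist a compact interval $J$ and a nonempty open set of costs as above, such that every domain $\K\supseteq\X_J$ contains an attractor $\A'$ with the following properties.
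\begin{itemize}
\item[(i)] Every orbit in $\A'$ meets a compact set $\A_0\subset\A'$, and the first return time to $\A_0$ is positive and continuous.
\item[(ii)] The return map ${\cal P}:\A_0\mapsto\A_0$ satisfies $\Theta\circ{\cal P}=2\Theta$, for a continuous map $\Theta$ from $\A_0$ onto $\R/{\mathbb Z}$.
\item[(iii)] The flow on $\A'$ has positive topological entropy, and $\A'$ contains no Nash equilibrium.
\end{itemize}
\end{theorem}

\section{Well posedness and asymptotic compactness}\label{s:3}
In this section $f,\vp,\psi$ are any functions satisfying {\bf (A1)--(A2)}.

\begin{proposition}\label{p:wp}
For each $\bar u\in\X$ the equation (\ref{ev}) has a unique global solution. For every compact interval $J$ there is a domain containing $\X_J$. On each domain, $S_\theta$ is a continuous semiflow.
\end{proposition}
{\bf Proof.} {\bf 1.} Let $C_1$ be a Lipschitz constant for both $\Phi^0$ and $\psi$, and set $t_*\doteq C_h\sqrt\kappa$. Then $\Phi^0\le\Phi^u\le\Phi^0+C_1t_*$. By (\ref{y3}), the right hand side of (\ref{ev}) is Lipschitz continuous on bounded subsets of each $\X_J$. This gives uniqueness, forward and backward in time, and continuous dependence.

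\st2 Set $\varrho\doteq(4C_1C_h^2)^{-1}$. For $K$ large, consider the closed convex set
\[\K\doteq\Big\{u\in\X\,;~~u(x)\le\varrho\,[K-\Phi^0(x)]_+~\hbox{ wherever }~\Phi^0(x)\ge K-2C_1t_*\Big\}~\supseteq~\X_J.\]
We claim that, for $u\in\K$, one has $\Phi^u(x)\le K$ whenever $b\doteq K-\Phi^0(x)\ge0$. This is clear if $b\ge C_1t_*$. Otherwise $u(x-t)\le\varrho(b+C_1t)$ for $0\le t\le t_*$. By (\ref{lax})--(\ref{xz}),
\[y^u(x)-x-\ell_0\le\max_{t\ge0}\Big\{C_h\sqrt{\varrho(bt+C_1t^2)}-t\Big\}\le\max_{t\ge0}\Big\{C_h\sqrt{\varrho bt}-\frac t2\Big\}=\frac b{8C_1},\]
which proves the claim.

\st3 By the claim, $G(\Phi(x))\le\kappa[K-\Phi^0(x)]_+$. If $K$ is large, we also have $H(\Phi(x))\ge\kappa/\varrho$ wherever $\Phi^0(x)\ge K-2C_1t_*$. Hence for small $t>0$ the Euler step $u\mapsto(1-tH(\Phi))u+tG(\Phi)$, which preserves the mass, maps $\K$ into itself. It increases the $\L^\infty$ norm by at most $Ct$. By step 1, the Euler polygons converge to a global solution with values in $\K$.\endproof

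\begin{lemma}\label{l:comp}
Given a domain $\K$ and $\gamma>0$, there is a constant $u^\sharp$ with the following property. Let $\U\subset\K$ be nonempty and bounded, and assume that $\inf_\lambda\Gamma(\lambda)\ge\gamma$ along all solutions starting in $\U$. Then the $\omega$-limit set of $\U$ is nonempty, compact and invariant, and it uniformly attracts $\U$. Its elements satisfy $\|u\|_{\L^\infty}\le u^\sharp$.
\end{lemma}
{\bf Proof.} {\bf 1.} We let $x$ range in a bounded interval containing all the supports. By (\ref{y2}) there are constants $C,u_1$ such that, for $0\le t\le1$,
\[\Phi(x-t)-\Phi(x)\le Ct,\qquad\hbox{and}\qquad\Phi(x-t)\le\Phi(x)~\hbox{ if }~U(x)-U(x-t)>u_1t.\]
Fix $t_0\in\,]0,1]$, and let $t_1$ be the largest $t\in[0,t_0]$ with $U(x)-U(x-t)\le u_1t$. Jensen's inequality gives
\[Y\doteq\int_0^{t_0}\frac{dt}{1+u(x-t)}~\ge~\max\Big\{\frac{t_1}{1+u_1}\,,\ \frac{t_0^2}{t_0+\kappa}\Big\}.\]
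Consider $Z\doteq\int_0^{t_0}\ln\frac{1+u(x)}{1+u(x-t)}\,dt$. By (\ref{log}),
\[Z_\theta~\le~\Gamma(\Phi(x))\Big(\frac{t_0}{1+u(x)}-Y\Big)+Ct_1^2~\le~\Gamma(\Phi(x))\Big(\frac{t_0}{1+u(x)}-\frac Y2\Big),\]
provided $t_0$ is chosen so that $Ct_0(1+u_1)\le\gamma/2$.

Set $C_2\doteq4(t_0+\kappa)/t_0$. If $Z\ge t_0\ln C_2$, then $1+u(x)\ge C_2$, and hence $Z_\theta\le-\gamma t_0/C_2$. So $Z\le t_0\ln C_2$ after a time $\theta_0$ depending only on $\U$. Since $Z\ge t_0\ln(1+u(x))-\kappa$, this yields $u\le u^\sharp\doteq C_2e^{\kappa/t_0}$ for $\theta\ge\theta_0$.

\st2 Write $G,H$ for their values at $\Phi(x)$. For $\theta\ge s\ge\theta_0$, integrating (\ref{log}) gives
\[\int_s^\theta H~\ge~\frac{\gamma(\theta-s)}{1+u^\sharp}-\ln(1+u^\sharp).\]
Therefore the first term in
\[u(\theta,x)=u(\theta_0,x)\,e^{-\int_{\theta_0}^\theta H}+\int_{\theta_0}^\theta G\,e^{-\int_s^\theta H}\,ds\]
tends to zero uniformly. By (\ref{y2}), $G$ and $H$ are uniformly H\"older continuous in $x$. By the exponential decay, so is the second term. Ascoli's theorem shows that every sequence $S_{\theta_n}\bar u_n$, with $\bar u_n\in\U$ and $\theta_n\to\infty$, has a convergent subsequence. The stated properties of the $\omega$-limit set follow.\endproof

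\section{A universal equation on the circle}\label{s:4}
From now on $F$ and $\eta$ are as in Theorem~\ref{t:univ}. Choose $c_0\in\,]0,1[$ so that $F(X)\cdot X\le-c_0$ for $1-c_0\le|X|\le1$. We may assume $\eta<c_0/2$. Then every curve with
\bel{eta}X(0)\in B,\qquad|\dot X-F(X)|\le\eta\eeq
remains in $B$, and satisfies $|X|\le1-c_0$ after a fixed time.

Let $\T\doteq\R/2\pi{\mathbb Z}$. Averages $\langle\cdot\rangle$, densities and convolutions refer to the normalized measure on $\T$, and $\|\cdot\|$ is the sup norm. For $Q\in\C(\T)$, define a number $\beta^*(Q)$ and a probability density $P[Q]$ by
\[P[Q]\doteq\bigl[Q+\beta^*(Q)\bigr]_+,\qquad\langle P[Q]\rangle=1.\]
By comparison, $\beta^*$ has Lipschitz constant $1$, so $P$ has Lipschitz constant $2$. We shall encode $F$ in the kernel of the equation
\bel{ring}Q_\tau~=~-Q+k*P[Q].\eeq
This is a normalized version of Amari's neural field equation \cite{Am}.

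\subsection{Construction of the kernel.}
Set $\eta_1\doteq\eta/(2+2\operatorname{Lip}F)$. Take a finite $\eta_1$-dense set of points $X_i$ in the ball of radius $2$, and put $Y_i\doteq X_i+F(X_i)$. Add $d+1$ further pairs $(X_i,Y_i)$, where $|X_i|=4$ and the $Y_i$ are the vertices of a simplex containing $B$. Finally, {\it list every pair three times}. Define
\[a_{ij}\doteq|X_j-Y_j|^2-|X_i-Y_j|^2,\qquad a\doteq\max|a_{ij}|.\]
Notice that $a_{jj}=0$.

Assign to the indices real numbers $t_i$ which, together with $2\pi$, are rationally independent. Choose $r>0$ so that each integer combination $\sum n_it_i$ with $0<\sum|n_i|\le6$ has distance $>8r$ from $0$ in $\T$. Let $\omega\in\C(\T)$ be a nondecreasing function of $|s|$, with $\omega(s)=s^2$ for $|s|\le2r$ and $\omega(s)\ge11a+10$ for $|s|\ge3r$. For a large constant $\mu$, set
\[k_0(t)\doteq\max\Big\{-10a-10,~\max_{i,j}\bigl(a_{ij}-\omega(t-t_i+t_j)\bigr)\Big\},\qquad k\doteq\mu\bigl(k_0-\langle k_0\rangle\bigr).\]

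Given a phase $\vartheta\in\T$, the $i$-th {\it window} consists of the points $\vartheta+t_i+s$ with $|s|\le r$. A probability measure $\nu$ is {\it admissible}, with phase $\vartheta$, if it is supported in these windows and gives mass $\nu_i\le2/5$ to each. We then write $X(\nu)\doteq\sum\nu_iY_i$, and $s(\nu)$ for the mean value of the offset $s$.

\begin{lemma}\label{l:br}
For $\mu$ large enough the following holds. Let $\nu$ be admissible, with $|X(\nu)|\le2$ and $|s(\nu)|\le r/4$, and let $\|e\|\le1/30$. Then $P\doteq P[k*\nu+e]$ is admissible with the same phase. It is supported at points $\vartheta+t_i+s$ where
\bel{act}|X_i-X(\nu)|\le2\eta_1,\qquad|s-s(\nu)|\le r/4.\eeq
Moreover, $|s(P)-s(\nu)|\le2r\|e\|$.
\end{lemma}
{\bf Proof.} {\bf 1.} We may take $\vartheta=0$. Let $t$ have distance $>4r$ from every $t_i$. If $k_0(t-t')>-10a-10$ for some $t'$ in the $j$-th window, then $t$ lies within $4r$ of a point $t_j+t_i-t_l$ with $l\notin\{i,j\}$. By the choice of $r$, the coefficients of this combination are determined by $t$. At most two of them are positive, so at most two indices $j$ are possible. Therefore
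\[k_0*\nu(t)~\le~\tfrac45a-\tfrac15(10a+10)~\le~-a-2.\]
On the other hand, $k_0*\nu(t_i)\ge-a-1$.

\st2 For $|s|\le4r$ and $|s'|\le r$ we have $k_0(t_i+s-t_j-s')=\max\{-10a-10,\ a_{ij}-\omega(s-s')\}$. Hence
\bel{par}k_0*\nu(t_i+s)=c(\nu)-|X_i-X(\nu)|^2-(s-s(\nu))^2\qquad\hbox{for }|s|\le r,\eeq
with $c(\nu)$ independent of $i$ and $s$. For $r\le\pm s\le4r$, the value at $t_i+s$ does not exceed the value at $t_i\pm r$. Together with step 1, this shows that outside the set (\ref{act})
\[k_0*\nu~\le~\max(k_0*\nu)-\min\{1,\ 3\eta_1^2,\ r^2/16\}.\]

\st3 The function $P_0\doteq P[k*\nu]$ has average $1$. By (\ref{par}), this forces $\max P_0=o(\mu)$ as $\mu\to\infty$, uniformly in $\nu$. So, for $\mu$ large, $k*\nu+\beta^*(k*\nu)\le-1$ outside the set (\ref{act}). Both $P_0$ and $P$ thus vanish there.

By (\ref{par}), in each window $P_0$ is symmetric about the offset $s(\nu)$. It has the same mass in the three copies of a window, and this mass is therefore $\le1/3$. The remaining assertions follow from $\|P-P_0\|\le2\|e\|\le1/15$.\endproof

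Fix such a $\mu$, and consider the bounded, rotation invariant set
\[\Q\doteq\bigl\{k*\nu\,;~~\nu\hbox{ admissible},~s(\nu)=0,~X(\nu)\in B\bigr\}.\]
For $X\in B$, take its barycentric coordinates in the simplex, and divide each of them equally among the three corresponding points $t_i$. This gives an admissible measure $\nu^X$ with $X(\nu^X)=X$ and $s(\nu^X)=0$, depending continuously on $X$.

\begin{proposition}\label{p:ring}
There are $\tau_1\ge1$ and a rotation invariant Lipschitz map $\Pi_0:\C(\T)\mapsto B$, with $|\Pi_0(k*\nu^X)-X|\le\eta$ for $X\in B$, such that every solution of (\ref{ring}) with $\dist(Q(0),\Q)\le1/40$ satisfies:
\begin{itemize}
\item[(i)] $\dist(Q(\tau),\Q)\le1/200$ for $\tau\ge\tau_1$;
\item[(ii)] $\osc Q(\tau)\ge1$ for $\tau\ge0$;
\item[(iii)] $|\Pi_0(Q(\tau))-X(\tau)|\le\eta$ for $\tau\ge0$, for some curve $X(\cdot)$ as in (\ref{eta}).
\end{itemize}
\end{proposition}
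{\bf Proof.} {\bf 1.} Write $Q(0)=k*\nu_0+e_0$, with $\nu_0$ as in the definition of $\Q$ and $\|e_0\|<1/30$. Then
\[Q(\tau)=k*\nu_\tau+e^{-\tau}e_0,\qquad\nu_\tau\doteq e^{-\tau}\nu_0+\int_0^\tau e^{\tau'-\tau}P[Q(\tau')]\,d\tau'.\]
As long as Lemma~\ref{l:br} applies, $\nu_\tau$ is a convex combination of admissible measures with the same phase. Call $P_i$ the mass of $P[Q(\tau)]$ in the $i$-th window, and set $X(\tau)\doteq X(\nu_\tau)$. Then
\[\dot X=\sum_iP_i\bigl(X_i+F(X_i)\bigr)-X,\qquad\Big|\frac d{d\tau}s(\nu_\tau)\Big|\le\frac r{15}e^{-\tau}.\]
By (\ref{act}), $X(\cdot)$ satisfies (\ref{eta}). Moreover $|s(\nu_\tau)|\le r/15$. A continuity argument shows that the lemma applies for all $\tau\ge0$. Since $P[Q]$ has average $1$ and vanishes somewhere, (ii) holds.

\st2 Write $\nu_\tau=e^{-\tau}\nu_0+(1-e^{-\tau})\tilde\nu_\tau$. The measure $\tilde\nu_\tau$ is admissible and supported where $|s|\le r/2$. If we shift the phase by $s(\tilde\nu_\tau)$, it remains admissible and its mean offset becomes zero. In addition, $X(\tilde\nu_\tau)=X(\tau)+\O(e^{-\tau})$ lies in $B$ for large $\tau$. Hence $\dist(Q(\tau),\Q)=\O(e^{-\tau})$, uniformly in the initial data. This proves (i).

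\st3 Choose continuous functions $(\chi_0,\chi_1):\T\mapsto\R\times\R^d$ which equal $(1,X_i)$ within distance $2r$ of $t_i-t_j$, for all $i\ne j$, and vanish within distance $2r$ of $0$. With $P=P[Q]$, let $\Pi_0(Q)$ be the point of $B$ nearest to
\[\frac{\langle P\,(\chi_1*P)\rangle}{\max\{1/2,\ \langle P\,(\chi_0*P)\rangle\}}\,.\]
If $P$ is admissible, this quotient is the average of the points $X_i$ with weights $P_i(1-P_i)$. The assertions on $\Pi_0$ now follow from (\ref{act}).\endproof

\section{A finite dimensional model with three rush hours}\label{s:5}
The following formal computation motivates the next definitions. Let $M=1$. Suppose that drivers depart during three separate intervals, with local coordinates $x\in\,]0,R_j]$, at a rate $u=1+\ve w$ and with costs $\Phi=\ve p$. To first order in $\ve$, (\ref{ev}) becomes $w_\theta=\bar p-p$, where $\bar p$ is the mean of $p$. Where a queue is present throughout, the congestion cost is $\psi'(x)\int_0^xw$. We choose $\psi$ so that this Volterra operator has prescribed eigenvalues.

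Let $\tilde k(t)=\sum_{0<|n|\le N}k_ne^{int}$ be a real trigonometric polynomial with all $k_n\ne0$. Given $\rho,\delta,A>0$, define
\[\alpha_0\doteq A,\quad g_0\doteq1,\qquad\qquad\alpha_n\doteq\delta-in,\quad g_n\doteq-\frac{2\delta k_n}{\alpha_n}\quad(0<|n|\le N).\]
Taking $\delta$ small and then $A$ large, we can assume
\bel{small}\sum_{n\ne0}|g_n|\le\frac14,\qquad\operatorname{Re}\frac A{\alpha_n}\ge5\quad\hbox{for }n\ne0.\eeq
Unless stated otherwise, sums range over $|n|\le N$. The real function
\[x(\xi)\doteq\sum\alpha_ng_n\,\xi^{A/\alpha_n},\qquad\xi\ge0,\]
is $\C^4$, with $x(0)=0$ and $x'\ge3A/4$ on $[0,1]$. The lengths of the three rush hours are
\[R_1\doteq x(1),\qquad R_2\doteq A,\qquad R_3\doteq2\delta\rho,\qquad\qquad R\doteq R_1+R_2+R_3.\]
We define
\[\psi_1(x(\xi))\doteq A\ln\xi,\qquad\psi_2(x)=\psi_3(x)\doteq A\ln x,\qquad
e_n(x(\xi))\doteq\frac{g_n\,\xi^{A/\alpha_n}}{\sum_mg_m\,\xi^{A/\alpha_m}}\,.\]
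Each $\psi_j$ is defined slightly beyond $R_j$ and has positive derivative. The functions $\psi_1(x)-A\ln x$ and $e_n(x)$ are $\C^3$ up to $x=0$. The $e_n$ are linearly independent on every interval. Since $1/\psi_1'=\sum g_m\xi^{A/\alpha_m}$, a change of variable gives
\bel{eig}\sum e_n=1,\qquad\psi_1'(x)\int_0^xe_n=\alpha_ne_n(x),\qquad\int_0^{R_1}e_n=\alpha_ng_n.\eeq

The state of the reduced model is $z=\bigl((\pi_n)_{|n|\le N},\,\zeta\bigr)$, with $\pi_{-n}=\overline{\pi_n}$ and $\zeta\in\R$. We write $\zeta_+=\max\{\zeta,0\}$. The associated cost profile $p$ equals
\[\sum\pi_ne_n(x),\qquad\zeta_+\,,\qquad1\]
during the first, second and third rush hour respectively. The reduced system is
\bel{red}\dot\pi_n=\alpha_n(\bar p-\pi_n),\qquad\dot\zeta=A(\bar p-\zeta_+),\qquad
\bar p\doteq\frac1R\Big(\sum\alpha_ng_n\pi_n+A\zeta_++R_3\Big).\eeq
By (\ref{eig}), $\bar p$ is indeed the mean of $p$. We introduce the new coordinates
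\bel{Qb}Q(t)\doteq-\frac12\sum_{n\ne0}g_n\pi_ne^{int},\qquad\beta\doteq\frac12\Big(\zeta+\sum g_n\pi_n\Big),\qquad\Delta\doteq\pi_0-\zeta_+.\eeq
They satisfy
\bel{zz}2\bigl(\beta+Q|_{t=0}\bigr)=\zeta+\zeta_++\Delta,\eeq
so the change of coordinates is bi-Lipschitz. Finally, set
\[D(z)\doteq\max\bigl\{40\dist(Q,\Q),\ |\beta-\beta^*(Q)|,\ |\Delta|\bigr\}.\]

\begin{proposition}\label{p:red}
One can choose $\tilde k,\rho,\delta,A$, a number $\gamma_0>0$ and a compact set $\Z$ of states so that the following holds.
\begin{itemize}
\item[(i)] For $z\in\Z$, the profile $p$ is not constant on the union of the three rush hours.
\item[(ii)] Let $z(\theta)$ solve (\ref{red}) up to an error $\le\gamma_0$ in the right hand side, with $D(z(0))\le1$. Then $z(\theta)$ stays in the interior of $\Z$, and $D(z(\theta))\le1/2$ for $\theta\ge\tau_1/\delta$. Moreover, with $C_F$ depending only on $F$,
\bel{tr}\bigl|\Pi_0(Q(\theta+\tau/\delta))-e^{\tau F}\bigl(\Pi_0(Q(\theta))\bigr)\bigr|\le C_F\eta\qquad(\theta\ge0,~0\le\tau\le1).\eeq
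\item[(iii)] There is a continuous map $X\mapsto z^X$ on $B$, with $D(z^X)<1$, whose component $Q^X$ satisfies $|\Pi_0(Q^X)-X|\le2\eta$.
\end{itemize}
\end{proposition}
{\bf Proof.} We pass from (\ref{red}) to (\ref{ring}) through four limits. Each is uniform for initial data with $D\le1$ and for $\tau=\delta\theta\in[0,2\tau_1]$.

\st1 From (\ref{red}) and (\ref{Qb}) one obtains the exact equations
\bel{ex}Q_\theta=Q_t+\delta\bigl(\bar p\,\tilde k-Q\bigr),\qquad\beta_\theta=\delta\rho\,(1-\bar p).\eeq
Let $A\to\infty$, with the other parameters fixed. On bounded sets of states, $\bar p=\frac12(\pi_0+\zeta_+)+\O(1/A)$. Using also (\ref{zz}), we find
\[\Delta_\theta=-\frac A2\bigl(1+{\bf 1}_{\{\zeta>0\}}\bigr)\Delta+\O(1),\qquad
\Big|\bar p-\bigl[\beta+Q(\theta,0)\bigr]_+\Big|\le|\Delta|+\O(1/A).\]
Hence $|\Delta|\le e^{-A\theta/2}+\O(1/A)$. By Gronwall's lemma, $(Q,\beta)$ remains bounded and converges to the solution of (\ref{ex}) with $\bar p=[\beta+Q(\theta,0)]_+$.

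\st2 In the rotating frame $\widetilde Q(\theta,t)\doteq Q(\theta,t-\theta)$, this limit system reads
\[\widetilde Q_\theta=\delta\Big(\tilde k(t-\theta)\bigl[\beta+\widetilde Q(\theta,\theta)\bigr]_+-\widetilde Q\Big),\qquad
\beta_\theta=\delta\rho\Big(1-\bigl[\beta+\widetilde Q(\theta,\theta)\bigr]_+\Big).\]
It is a finite dimensional ODE. Its right hand side is $\delta$ times a continuous field, periodic in $\theta$ and globally Lipschitz in the state. The periodic averaging theorem \cite[Theorem 2.8.1]{SVM} states that, for times of order $1/\delta$, its solutions are within $\O(\delta)$ of those of the averaged system
\bel{av}\widetilde Q_\tau=-\widetilde Q+\tilde k*[\beta+\widetilde Q]_+,\qquad\beta_\tau=\rho\bigl(1-\langle[\beta+\widetilde Q]_+\rangle\bigr).\eeq

\st3 Next let $\rho\to\infty$ in (\ref{av}), and set $b\doteq\beta-\beta^*(\widetilde Q)$. While $|b|\le2$, the functions $\widetilde Q$, $\widetilde Q_\tau$ and $P[\widetilde Q]$ are bounded independently of $\rho$. Moreover,
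\[\operatorname{sign}(b)\bigl(\langle[\beta+\widetilde Q]_+\rangle-1\bigr)~\ge~\bigl\langle\min\{P[\widetilde Q],|b|\}\bigr\rangle~\ge~c|b|.\]
So $|b|_\tau\le-c\rho|b|+C$, and $|b|\le e^{-c\rho\tau}+\O(1/\rho)$. Hence $\widetilde Q$ converges to the solution of (\ref{ring}) with kernel $\tilde k$. As $\|\tilde k-k\|\to0$, the distance between this solution and the one with kernel $k$ tends to zero, again by Gronwall's lemma.

\st4 We now fix $\tilde k,\rho,\delta,A,\gamma_0$, in this order. Recall that $\Q$, $\beta^*$ and $\Pi_0$ are rotation invariant. By Proposition~\ref{p:ring} we can arrange that every curve as in (ii) satisfies, for $\delta\theta\in[0,2\tau_1]$,
\[|z|<C,\qquad\osc Q>\tfrac12,\qquad|\Pi_0(Q(\theta))-X(\delta\theta)|\le2\eta,\]
with $X(\cdot)$ as in (\ref{eta}), and also $D(z)\le1/2$ for $\delta\theta\in[\tau_1,2\tau_1]$. Restart this argument at each multiple of $\tau_1/\delta$, and apply Gronwall's lemma to (\ref{eta}). This gives (ii), with $\Z\doteq\{|z|\le C,\ \osc Q\ge1/2\}$.

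If $p$ is constant, then $p\equiv1$ and all $\pi_n=1$. By (\ref{small}) this implies $\osc Q\le1/4$, proving (i). For (iii), take $Q^X=\tilde k*\nu^X$, $\beta=\beta^*(Q^X)$ and $\Delta=0$.\endproof

\section{Construction of the cost functions}\label{s:6}
If $u$ solves (\ref{ev}) and $a>0$, then $u(\theta/a,ax)/M$ solves (\ref{ev}) with the data
\[f(M\,\cdot)/M,\qquad L/a,\qquad\kappa/(aM),\qquad\vp(a\,\cdot),\qquad\psi(a\,\cdot).\]
It thus suffices to prove Theorem~\ref{t:univ} for $M=1$, one value of $\kappa$, and all small $L$.

The objects in Proposition~\ref{p:red} are now fixed. In Sections~\ref{s:6} and \ref{s:7}, the constants $C,c>0$ depend only on them, and $\ve>0$ is sufficiently small. We also divide $G,H,\Gamma$ by $R$, which amounts to a change of the time scale. Set
\[\kappa\doteq R-\ve^{3/4},\qquad\sigma\doteq\ve^{10},\qquad K\doteq(\ln\ve)^2.\]
Choose $b_1$ so that $\sum\pi_ne_n\ge b_1+1$ on $[0,R_1]$ for all $z\in\Z$. Put $b_2\doteq0$ and $b_3\doteq1$.

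Place three intervals of lengths $R_1,R_2,R_3$ on the real line, separated by gaps of length $1$. Near the $j$-th interval we use the local coordinate in which it becomes $[0,R_j]$. Let $\Phi_*$ be the continuous function that equals $K$ at $x=\sigma$ and at $x=R_j+\ve^{3/4}+\sigma$, with
\[\Phi_*(x)=\begin{cases}\hbox{affine}&\hbox{on }[\sigma,2\sigma],\\
\ve b_j&\hbox{on }[2\sigma,R_j],\\
\ve b_j+\psi_j(x)-\psi_j(R_j)&\hbox{on }[R_j,\,R_j+\ve^{3/4}],\\
\hbox{affine}&\hbox{on }[R_j+\ve^{3/4},\,R_j+\ve^{3/4}+\sigma].\end{cases}\]
Between these three wells we set $\Phi_*=K$. On the two remaining half lines, $\Phi_*$ grows with slope $\mp1$. Define Lipschitz functions $\psi_*,\vp_*$ by $\psi_*(-\infty)=1$ and
\[\psi_*'\doteq\begin{cases}\psi_j'&\hbox{on }[\sigma,\,R_j+\ve^{3/4}],\\ [\Phi_*']_+&\hbox{elsewhere},\end{cases}\qquad\qquad\vp_*\doteq\Phi_*-\psi_*.\]
Then $\psi_*$ is nondecreasing and $\vp_*$ is nonincreasing. Moreover, $\vp_*$ is constant from $R_j$ until the next well begins.

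Let $L$ be so small that $C_fL\operatorname{Lip}(\psi_*)\le\sigma/2$. Our open set of costs consists of all pairs satisfying {\bf (A2)} and
\bel{open}\|\vp-\vp_*\|_{\L^\infty}+\|\psi(\cdot+\ell_0)-\psi_*\|_{\L^\infty}<\sigma/2.\eeq
It contains smooth pairs: mollify $\vp_*,\psi_*$ and add small multiples of $\mp\arctan x$. By (\ref{y1}), with $q=q^u$,
\bel{appr}\bigl|\Phi^u(x)-\vp_*(x)-\psi_*(x+q(x))\bigr|\le\sigma\qquad\hbox{for all }u\in\X,~x\in\R.\eeq
This is the only property of $f,L,\vp,\psi$ that enters the estimates below.

\subsection{Comparison profiles.}
We split the real line into the rush hours, their tails, and the rest:
\[I_j\doteq[\sigma,R_j],\qquad I\doteq\bigcup I_j,\qquad I_j'\doteq\,]R_j,\,R_j+\ve^{4/5}],\qquad\F\doteq\R\setminus\bigcup(I_j\cup I_j').\]
Given $z\in\Z$ and a number $\hat u_3\in\,]1/2,1[\,$, define a departure rate $\hat u$ and a queue $\hat q$ by
\bel{hat}\begin{array}{lll}
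\displaystyle\hat u\doteq1+\ve\sum\frac{\pi_n-b_1}{\alpha_n}\,e_n,\quad&\displaystyle\hat q\doteq\int_0^x(\hat u-1)=\ve\,\frac{p-b_1}{\psi_1'}\quad&\hbox{on }I_1,\\[4mm]
\hat u\doteq1+\ve\zeta/A,&\hat q\doteq\ve x\zeta_+/A&\hbox{on }I_2,\\[2mm]
\hat u\doteq\hat u_3,&\hat q\doteq0&\hbox{on }I_3.\end{array}\eeq
The identity in the first line follows from (\ref{eig}). The corresponding cost on $I_j$ is
\bel{Phat}\widehat\Phi\doteq\ve b_j+\psi_j(x+\hat q)-\psi_j(x)=\ve p+\O(\ve^2)\qquad\hbox{in }W^{1,\infty}(I_j).\eeq
Indeed, $\psi_j-A\ln x$ is $\C^3$ and $\hat q/(\ve x)$ is bounded in $\C^1$. Notice that $\widehat\Phi$ is constant on $I_2$ and on $I_3$.

For $u\in\X$ we set, on $I_j$,
\[v\doteq u-\hat u,\qquad V\doteq q-\hat q,\qquad\Psi\doteq\psi_j(x+q)-\psi_j(x+\hat q),\qquad\chi(x)\doteq\frac1{x\,\psi_j'(x)}\,.\]
The weight $\chi$ is $\C^2$ and satisfies $c\le\chi\le C$. Almost everywhere on $I$ the two queues obey
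\bel{refl}q'=u-1+\iota,\qquad\hat q'=\hat u-1+\hat\iota,\qquad\iota,\hat\iota\ge0,\qquad\iota q=\hat\iota\hat q=0,\eeq
where $\iota,\hat\iota$ are the unused capacities. Let $\varpi\doteq[\Phi_*-1]_+$ outside $I$, and $\varpi\doteq0$ on $I$. We measure the deviation of $u$ from $\hat u$ by
\[E\doteq\int_I\chi\Big(\frac{1+u}{1+\hat u}-1-\ln\frac{1+u}{1+\hat u}\Big)dx,\qquad m_j\doteq\int_{I_j'}u\,dx,\qquad W\doteq\int\varpi u\,dx.\]
The quantity $E$ is comparable to $\int_Iv^2/(1+u)$. We call the triple $(u,z,\hat u_3)$ {\it good} if $z\in\Z$ and
\bel{good}\tfrac12<\hat u_3<1,\qquad E<\ve^{12/5},\qquad m_j<2\ve^{4/5},\qquad\|u\|_{\L^\infty(\F)}<\tfrac12,\qquad W<\ve^{11/10}.\eeq

\begin{lemma}\label{l:good}
For a good triple, $q$ vanishes at the left endpoint of each $I_j$. On $I$ one has $q\le C\ve$ and $|\Psi|\le C|\ln\ve|$. Moreover,
\begin{gather}
\|v\|_{\L^1(I)}\le C\ve^{6/5},\qquad c\ve^{3/4}\le1-\hat u_3\le C\ve^{3/4},\qquad\|u-{\bf 1}_I\|_{\L^1(\R)}\le C\ve^{3/4},\label{g1}\\
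\Phi_*-\sigma\le\Phi\le\max\{\Phi_*,C\ve^{3/4}\}+\sigma\quad\hbox{outside }I,\label{g2}\\
\int_I(1+u)\,|\Phi-\ve p|\,dx\le C\ve^{6/5},\label{g3}\\
G(\Phi(x))\le C\ve,\qquad H(\lambda)\ge\lambda/2-C\ve,\qquad\Gamma(\lambda)\ge c(\ve+|\lambda|).\label{g4}
\end{gather}
Finally, for $\lambda\le K-1$ one has $\operatorname{Lip}H\le C$ and
\bel{g5}(G-H)(\lambda)=\ve\bar p-\lambda+{\cal R}(\lambda),\qquad|{\cal R}(0)|\le C\ve^{11/10},\qquad\operatorname{Lip}{\cal R}\le C\ve^{3/4}.\eeq
\end{lemma}
{\bf Proof.} {\bf 1.} Write $v=v_1+v_2$, with $v_1\doteq v\,{\bf 1}_{\{|v|\le1\}}$. Then
\bel{split}\|v_1\|_{\L^2}^2+\|v_2\|_{\L^1}\le CE\le C\ve^{12/5}.\eeq
The set $\{\Phi_*<K\}\setminus I$ has measure $\le C\ve^{3/4}$, so by (\ref{good}) the mass of $u$ outside $I$ lies in $[0,C\ve^{3/4}]$. The mass inside $I$ is $R-R_3(1-\hat u_3)+\O(\ve)$. Since the total is $R-\ve^{3/4}$, we obtain (\ref{g1}).

\st2 No queue forms before $I_1$, because $u<1/2$ on $\F$. If $q=0$ at the beginning of $I_j$, then $q\le\int_{I_j}[u-1]_+\le C\ve$ on $I_j$, and $q\le3\ve^{4/5}$ on $I_j'$. Afterwards $q$ decreases at rate $\ge1/2$ until it vanishes. Thus $x+q\le R_j+C\ve^{4/5}$ while this queue lasts, and $q=0$ when the next rush hour begins. Together with (\ref{appr}), this proves (\ref{g2}). It also shows that on $I_j$
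\bel{wall}\Phi=\widehat\Phi+\Psi+(\Phi_*-\ve b_j)+\O(\sigma).\eeq
The term in parentheses lies in $[0,2K]$ and vanishes outside $[\sigma,2\sigma]$.

\st3 By (\ref{refl}) we have $|V|'\le|v|$, while $|V(\sigma)|=\hat q(\sigma)\le\sigma$. Since $\psi_j'(y)\le C/y$,
\[|\Psi(x)|\le C\ln\Big(1+\frac{|V|}x\Big)\le\frac Cx\int_\sigma^x|v_1|+C\ln\Big(1+\frac{C\ve^{12/5}}x\Big).\]
Hence $|\Psi|\le C|\ln\ve|$. By Hardy's inequality and (\ref{split}), $\|\Psi\|_{\L^1}\le C\ve^{6/5}$. Since $1+u\le4+|v_2|$, the bound (\ref{g3}) now follows from (\ref{Phat}), (\ref{split}) and (\ref{wall}).

\st4 By the definition of $G$ and $H$,
\[R\,(G-H)(\lambda)=\int_I(\Phi-\lambda)+\int_\R(u-{\bf 1}_I)[\Phi-\lambda]_+-\int_{\R\setminus I}[\lambda-\Phi]_+.\]
For $\lambda\le K-1$ the last two terms have Lipschitz constant $\le C\ve^{3/4}$, and the set $\{\Phi<\lambda\}$ has bounded measure. To estimate them at $\lambda=0$, note that $\Phi\ge-C\ve$ everywhere, and that (\ref{good})--(\ref{g3}) give
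\[\int_I|u-1|\,|\Phi|\le C\ve^{6/5},\qquad\int_{\R\setminus I}u\,|\Phi|\le C\bigl(\ve^{3/2}+\sigma K+W\bigr)\le C\ve^{11/10}.\]
This proves (\ref{g5}) and the first two bounds in (\ref{g4}). Finally,
\[R\,\Gamma(\lambda)\ge\int_I\min\{u,1\}\,|\Phi-\lambda|\ge\int_I|\ve p-\lambda|-C\ve^{6/5}-C\ve^{3/4}(\ve+|\lambda|).\]
By Proposition~\ref{p:red}(i) and the compactness of $\Z$, the last integral is $\ge c(\ve+|\lambda|)$.\endproof

\section{Stability of the finite dimensional reduction}\label{s:7}
Although $\psi_1'$ need not be monotone, the queue is dissipative with respect to the weight $\chi$.

\begin{lemma}\label{l:diss}
Every good triple satisfies
\[\int_I\chi\,v\,\Psi\,dx~\ge~c\,{\cal D}-C\sigma,\qquad\hbox{where}\quad{\cal D}\doteq\int_I\Psi^2dx+V(R_1)^2+\ve\int_{I_1}\iota\,dx.\]
\end{lemma}
{\bf Proof.} {\bf 1.} By (\ref{refl}), $v=V'-\iota+\hat\iota$, with $\hat\iota\,\Psi\ge0$ and $-\iota\Psi=\iota\,(\widehat\Phi-\ve b_j)\ge0$. On $I_1$ we have $\widehat\Phi-\ve b_1\ge\ve/2$, by the choice of $b_1$. It remains to estimate $\int\chi V'\Psi$.

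\st2 On $I_j$, set $\hat y\doteq x+\hat q$ and
\[{\cal E}(x,V)\doteq\chi(x)\int_0^V\!\!\int_0^s\psi_j'(\hat y(x)+s')\,ds'\,ds~\ge~cV^2.\]
Then $\chi V'\Psi=\frac d{dx}{\cal E}(x,V(x))-\partial_x{\cal E}$, and ${\cal E}(\sigma,V(\sigma))\le C\sigma$. Recall that $\hat y'=1+\O(\ve)$ and $|\psi_j''(y)|\le C/y^2$. For $x\le y\le x+C\ve$ we thus have
\[-\chi'(x)\psi_j'(y)-\chi(x)\,\hat y'(x)\,\psi_j''(y)~=~-(\chi\psi_j')'(y)+\frac{\O(\ve)}{y^2}~\ge~\frac1{2y^2}\,.\]
Set $b\doteq\ln(1+V/\hat y)$. Since $q\ge0$, we have $b\ge-C\ve$. Integrating twice,
\[-\partial_x{\cal E}~\ge~\tfrac12(e^b-1-b)~\ge~\tfrac18b^2~\ge~c\,\Psi^2.\]
An integration over each $I_j$ completes the proof.\endproof

Given a solution $u(\theta)$ of (\ref{ev}), we let the comparison profile evolve by
\bel{cmp}\dot\pi_n=\alpha_n\Big(\frac{(G-H)(0)}\ve-\pi_n\Big),\qquad\qquad
\hat u_\theta=G(\widehat\Phi)-\hat u\,H(\widehat\Phi)\quad\hbox{on }I_2\cup I_3.\eeq
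Here $G,H$ are those of the true solution $u(\theta)$. Since $\hat u$ and $\widehat\Phi$ are constant on $I_2$ and on $I_3$, the second formula is a pair of scalar ODEs for $\zeta$ and $\hat u_3$.

\begin{proposition}\label{p:inv}
Let the triple $(u,z,\hat u_3)$ be good at $\theta=0$, with $D(z(0))\le1$. Then it is good for all $\theta\ge0$, and $z$ solves (\ref{red}) up to an error $\O(\ve^{1/10})$. After a time independent of the initial triple,
\bel{marg}D(z)\le\tfrac12,\qquad E\le\tfrac12\ve^{12/5},\qquad m_j\le\tfrac32\ve^{4/5},\qquad\|u\|_{\L^\infty(\F)}\le\tfrac14,\qquad W\le\tfrac12\ve^{11/10}.\eeq
\end{proposition}
{\bf Proof.} We work on a time interval where the triple is good.

\st1 By (\ref{Phat}) and (\ref{g5}), the equations (\ref{cmp}) for $\pi_n$ and $\zeta$ differ from (\ref{red}) by $\O(\ve^{1/10})$. So Proposition~\ref{p:red}(ii) applies.

Consider the residual ${\sf r}\doteq G(\widehat\Phi)-\hat uH(\widehat\Phi)-\hat u_\theta$. It vanishes on $I_2\cup I_3$. On $I_1$ we have $\hat u_\theta=(G-H)(0)-\ve p$, hence
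\[{\sf r}=(\ve p-\widehat\Phi)+{\cal R}(\widehat\Phi)-{\cal R}(0)-(\hat u-1)H(\widehat\Phi).\]
Since $\widehat\Phi$, $H(\widehat\Phi)$ and $\hat u-1$ are $\O(\ve)$ in $W^{1,\infty}(I_1)$, this gives
\bel{res}\|{\sf r}\|_{W^{1,\infty}(I_1)}\le C\ve^{7/4}.\eeq

\st2 Set $\widetilde\Phi\doteq\widehat\Phi+\Psi$, so that $\widetilde\Phi\le K-1$. By (\ref{log}),
\[\frac{dE}{d\theta}=\int_I\frac{\chi v}{1+\hat u}\Big(\Lambda(\Phi,u)-\frac{\hat u_\theta}{1+\hat u}\Big)dx=E_1+E_2+E_3+E_4,\]
where the four terms come from writing the last factor as
\[\bigl[\Lambda(\Phi,u)-\Lambda(\widetilde\Phi,u)\bigr]+\bigl[\Lambda(\widetilde\Phi,u)-\Lambda(\widetilde\Phi,\hat u)\bigr]
+\bigl[\Lambda(\widetilde\Phi,\hat u)-\Lambda(\widehat\Phi,\hat u)\bigr]+\frac{\sf r}{1+\hat u}\,.\]

For $E_1$ we use (\ref{wall}). In the relevant range, $\Lambda$ is nonincreasing in $\lambda$ with Lipschitz constant $\le CK$. The term $\Phi_*-\ve b_j$ gives a positive contribution only where $v<0$, and there $|v|\le2$. Hence $E_1\le C\sigma K^2$.

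By (\ref{log}) and (\ref{g4}),
\[E_2=-\int_I\frac{\chi\,\Gamma(\widetilde\Phi)\,v^2}{(1+u)(1+\hat u)^2}\,dx\le-c\,{\cal D}',\qquad{\cal D}'\doteq\int_I(\ve+|\Psi|)\frac{v^2}{1+u}\,dx.\]

Since $|\hat u-1|\le C\ve^{3/4}$, from (\ref{g5}) and Lemma~\ref{l:diss} we get
\[E_3\le-\frac14\int_I\chi v\Psi+C\ve^{3/4}\int_I|v\Psi|\le-c\,{\cal D}+C\sigma+C\ve^{1/4}({\cal D}+{\cal D}').\]
In the last step we used $\ve^{3/4}|v\Psi|\le\ve^{1/4}(\Psi^2+\ve v^2)$ where $|v|\le1$, and $|v|\le Cv^2/(1+u)$ where $|v|>1$.

On $I_1$ we have $v=V'-\iota$ and $|V|\le C|\Psi|$. Integrating by parts and using (\ref{res}),
\[E_4\le C\ve^{7/4}\Big(|V(R_1)|+\sigma+\int_{I_1}|\Psi|+\int_{I_1}\iota\Big)\le C\ve^{7/4}\sqrt{\cal D}+C\ve^{3/4}{\cal D}+\sigma.\]
Adding the four bounds and using Young's inequality, we conclude that
\bel{dE}\frac{dE}{d\theta}\le-c\,\ve E+C\ve^{7/2}.\eeq

\st3 On $\F$ we have $\Phi\ge c\ve^{4/5}$. The same holds at every $x\in I_j'$ with $\int_{R_j}^xu\ge\ve^{4/5}$. Indeed, $\vp_*$ is constant on $I_j'$, and $x+q(x)\ge R_j+\int_{R_j}^xu$. By (\ref{g4}),
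\bel{dm}u_\theta\le C\ve-c\ve^{4/5}u\quad\hbox{on }\F,\qquad\qquad\frac{dm_j}{d\theta}\le C\ve^{9/5}-c\ve^{4/5}\bigl[m_j-\ve^{4/5}\bigr]_+.\eeq

\st4 From (\ref{ev}),
\[R\,\frac{dW}{d\theta}=\iint u(\xi)\bigl[\Phi(\xi)-\Phi(x)\bigr]_+\bigl(\varpi(x)-\varpi(\xi)\bigr)\,dx\,d\xi.\]
We distinguish three regions.
\begin{itemize}
\item If $\xi\in I$, the integrand is positive only when $1/2\le\Phi(x)<\Phi(\xi)\le3K$. Such $x$ fill a set of measure $\le CK$. By (\ref{g3}), such $\xi$ carry a mass $\le C\ve^{6/5}$. The contribution is $\le CK^3\ve^{6/5}$.
\item If $\xi,x\notin I$, by (\ref{g2}) the integrand is positive only when $0<\Phi_*(x)-\max\{1,\Phi_*(\xi)\}<2\sigma$. Such $x$ fill a set of bounded measure, and the contribution is $\le C\sigma^2$.
\item If $\xi\notin I$ and $x\in I$, the contribution is $\le-cW$. Indeed, $\Phi(\xi)\ge1/2$ wherever $\varpi(\xi)>0$, while $\int_I|\Phi|\le C\ve$.
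\end{itemize}
Therefore
\bel{dW}\frac{dW}{d\theta}\le-cW+CK^3\ve^{6/5}.\eeq

\st5 By (\ref{dE})--(\ref{dW}), the quantities $E$, $m_j$, $\|u\|_{\L^\infty(\F)}$ and $W$ are driven exponentially fast toward the ranges below
\[C\ve^{5/2},\qquad\ve^{4/5}+C\ve,\qquad C\ve^{1/5},\qquad CK^3\ve^{6/5},\]
respectively. These levels are smaller than those in (\ref{marg}). In addition, $z$ stays in the interior of $\Z$ by step 1, and $\hat u_3$ stays in a compact subset of $]1/2,1[$ by (\ref{g1}). So there is no first time at which the triple fails to be good, and (\ref{marg}) holds after a uniform time.\endproof

\noindent{\bf Proof of Theorem~\ref{t:univ}.} {\bf 1.} Let $J\supset I$ be a compact interval, and let $\K\supseteq\X_J$ be a domain. Call $\U_0$ the set of all $u\in\K$ which belong to some good triple with $D(z)<1$. This set is open in $\K$.

By Proposition~\ref{p:inv} and (\ref{g4}), $\Gamma\ge c\ve$ along all solutions starting in $\U_0$. Let $u^\sharp$ be the corresponding constant in Lemma~\ref{l:comp}. Define
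\[\U\doteq\bigl\{u\in\U_0\,;~\|u\|_{\L^\infty}<u^\sharp+2\bigr\},\]
and let $\A$ be the $\omega$-limit set of $\U$. For $X\in B$, put $\Sigma(X)\doteq\hat u\,{\bf 1}_I$, where $z=z^X$ and $\hat u_3$ is chosen so that the total mass is $\kappa$. Then $\hat u_3=1-\ve^{3/4}/R_3+\O(\ve)$, and $\Sigma$ maps $B$ continuously into $\U$.

By Lemma~\ref{l:comp}, $\A$ is compact and invariant, and it attracts $\U$. The bounds (\ref{marg}) and (\ref{g1}) pass to the limit along subsequences where $(z,\hat u_3)$ converges. Hence $\A\subset\U$, and $\A$ is an attractor. Since $\Gamma>0$ on $\A$, it contains no Nash equilibrium.

\st2 Choose bounded functions $e_n^*$, supported in $[R_1/2,R_1]\subset I_1$, with $\int e_n^*e_m=\delta_{nm}$ and $e^*_{-n}=\overline{e_n^*}$. For $u\in\X$, set
\[\pi_n(u)\doteq b_1+\frac{\alpha_n}\ve\int e_n^*\,(u-1)\,dx.\]
Let $Q(u)$ be the corresponding polynomial in (\ref{Qb}), and define $\Pi(u)\doteq\Pi_0(Q(u))$. For a good triple, (\ref{hat}) and (\ref{g1}) yield $|\pi_n(u)-\pi_n|\le C\ve^{1/5}$. Hence $|\Pi(u)-\Pi_0(Q)|\le\eta$.

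Propositions~\ref{p:red} and \ref{p:inv} now give (\ref{u1}) and (\ref{u2}), with $T=1/\delta$ in the present time scale and with $\eta$ multiplied by a constant depending only on $F$. Since $\eta$ was arbitrary, the theorem is proved.\endproof

\section{Emergence of chaos}\label{s:8}
{\bf Proof of Theorem~\ref{t:chaos}.} {\bf 1.} For $Z=(Z_1,Z_2,Z_3)\in{\mathbb C}^3$ and a large constant $b$, consider the system
\[\begin{aligned}
\dot Z_1&=b\,[-\operatorname{Im}Z_3]_+\,(Z_2-Z_1),\\
\dot Z_2&=b\,[\operatorname{Im}Z_3]_+\Big(\frac{Z_1^2}{\max\{|Z_1|^2,1/4\}}-Z_2\Big),\\
\dot Z_3&=2\pi iZ_3+b\,(1-|Z_3|)Z_3.\end{aligned}\]
The polydisc $\max|Z_i|\le2$ is positively invariant. Outside it, we modify the field so that it is Lipschitz and equals $-Z$ for large $|Z|$.

The argument of $Z_3$ rotates with period $1$. During the first half of a turn, $Z_1$ is frozen and $Z_2$ approaches $Z_1^2/|Z_1|^2$, provided $|Z_1|\ge1/2$. During the second half, $Z_2$ is frozen and $Z_1$ approaches it. For $\alpha\in\R/{\mathbb Z}$, set
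\[Z^\alpha\doteq(e^{2\pi i\alpha},e^{2\pi i\alpha},1),\qquad\Omega_\alpha\doteq\bigl\{Z\,;~\max_i|Z_i-Z_i^\alpha|<1/10\bigr\}.\]
For an orbit starting in $\Omega_\alpha$, there is exactly one time $\tau\in[1/2,3/2]$ when $Z_3$ is real and positive, and $|\tau-1|<1/50$. We fix $b$ so large that at this time $|Z-Z^{2\alpha}|<1/100$.

After a dilation of ${\mathbb C}^3$, we apply Theorem~\ref{t:univ} to this field with $\eta$ small. We write $Z(u)$ for $\Pi(u)$ in the original coordinates. By iteration, (\ref{u2}) holds for $\tau\in[0,3]$ with an error $\O(\eta)$.

\st2 Consider the open set $\U'\doteq\{u\in\U\,;~Z(u)\in\bigcup_\alpha\Omega_\alpha\}$. Along a solution starting in $\U'$, the point $Z(u)$ returns to $\bigcup\Omega_\alpha$ at every turn, and $|Z_3(u)|\ge1/2$ throughout. Let $\Y$ be the closure of $\bigcup_{\theta\ge T/2}S_\theta\U'$.

To obtain a cross section we average the phase along orbits, as in \cite{Sc}. For $u\in\Y$, let $s(\theta)$ be a continuous determination of $\frac1{2\pi}\arg Z_3(S_\theta u)$, and put
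\[\bar s(u)\doteq\int_0^1s(\tau T)\,d\tau-\frac12~\in~\R/{\mathbb Z}.\]
The map $\bar s$ is continuous, and
\[\bar s(u)=s(0)+\O(\eta),\qquad\frac d{d\theta}\bar s(S_\theta u)=\frac{s(\theta+T)-s(\theta)}T=\frac{1+\O(\eta)}T\,.\]
Hence every orbit in $\Y$ meets the closed set $\Y_0\doteq\{\bar s=0\}$. The return time is continuous, with values in $[T/2,2T]$. Call ${\cal P}:\Y_0\mapsto\Y_0$ the return map.

By step 1, for each $u\in\Y_0$ the point $Z(u)$ is within $1/50$ of some $Z^\alpha$, and then $Z({\cal P}u)$ is within $1/50$ of $Z^{2\alpha}$. So the angle $a(u)\doteq\frac1{2\pi}\arg Z_1(u)\in\R/{\mathbb Z}$ satisfies
\[a({\cal P}u)=2a(u)+e(u),\]
for a continuous real function $e$ with $|e|\le1/10$. Following the classical argument of Franks \cite{Fr}, define
\[\Theta(u)\doteq a(u)+\sum_{n\ge0}2^{-n-1}e({\cal P}^nu).\]
Then $\Theta:\Y_0\mapsto\R/{\mathbb Z}$ is continuous and homotopic to $a$, and $\Theta\circ{\cal P}=2\Theta$.

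\st3 Let $\A'\subseteq\A$ be the $\omega$-limit set of $\U'$, and let $\A_0\doteq\A'\cap\Y_0$. The set $\A'$ is compact and invariant, and it attracts $\U'$. Since $\A\subset\U$, we have $\A_0\subset\U'$. Hence $\bigcup_{0\le\theta\le2T}S_\theta^{-1}(\U')$ is an open neighborhood of $\A'$, uniformly attracted by it. Thus $\A'$ is an attractor, and (i) holds.

\st4 By (\ref{u1}), the closed curve $\alpha\mapsto\Sigma(Z^\alpha)$ lies in $\U'$. Follow each of its points up to the time near $T$ when it meets $\Y_0$. We obtain a closed curve in $\Y_0$ along which $a$, and hence $\Theta$, has degree $2$. In particular, $\Theta$ takes every value on this curve.

Given $\alpha\in\R/{\mathbb Z}$ and $n\ge1$, we can therefore choose a point $u_n$ on the curve with $\Theta({\cal P}^nu_n)=2^n\Theta(u_n)=\alpha$. A subsequence of ${\cal P}^nu_n$ converges to a point of $\A_0$, where $\Theta=\alpha$. This proves (ii).

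\st5 By backward uniqueness, $S_\theta$ restricts to a flow on $\A'$. This flow is a suspension over the homeomorphism ${\cal P}:\A_0\mapsto\A_0$, with a continuous roof function $\le2T$. By (ii), ${\cal P}$ has topological entropy $\ge\ln2$. Abramov's formula \cite{Ab} states that the entropy of a suspended invariant measure is the entropy in the base divided by the mean return time. Together with the variational principle, it shows that the flow on $\A'$ has topological entropy at least $(\ln2)/(2T)$. Finally, $\A'\subseteq\A$ contains no Nash equilibrium.\endproof

\end{document}
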